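\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\backslash}

\begin{document}

\title{Complete recursions for topological Tutte polynomials within cellularly embedded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known complete recursions for the Las Vergnas, Bollob\'as--Riordan and Krushkal polynomials leave the class of cellularly embedded graphs. The first of them, due to Ellis-Monaghan and Moffatt, passes through graphs in pseudo-surfaces. We show that none of the three polynomials requires this. For the Las Vergnas polynomial, the same five deletion-contraction relations can be realised by operations that preserve cellular embeddings, which had been asserted to be impossible. The new recursion applies to all graphs in pseudo-surfaces, and gives an algorithm that is exponential only in the number of vertices and regions, whatever the genus. For the Krushkal polynomial, and hence the Bollob\'as--Riordan polynomial, we give explicit relations among ribbon graphs that reduce every ribbon graph to edgeless ones. One of these relations removes two edges, and we prove that this cannot be avoided.
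\end{abstract}

\maketitle

\section{Introduction}

Three well-studied extensions of the Tutte polynomial to graphs cellularly embedded in surfaces are the Las Vergnas polynomial $L_G$ \cite{Las80}, the Bollob\'as--Riordan polynomial $R_G$ \cite{BR1,BR2}, and the Krushkal polynomial $K_G$ \cite{But,Kr}. The last specialises to the other two \cite{ACEMS,But,Kr}. Each is defined by a sum over spanning subgraphs, and it is natural to ask for a \emph{complete} recursion, meaning a set of relations that reduces every graph to a linear combination of edgeless ones. The difficulty is that deleting an edge may leave a region that is not a disc, while contracting a loop may pinch the surface.

Ellis-Monaghan and Moffatt \cite{EMM} met this difficulty by admitting such objects. They extended $L_G$ to graphs in pseudo-surfaces and proved that the extension is determined by five deletion-contraction relations. They also argued that no deletion and contraction on cellularly embedded graphs can satisfy these relations. Subsequent work has followed the same route. Complete recursions covering $R_G$ and $K_G$ were obtained from vertex-partitioned and coloured ribbon graphs by Krajewski, Moffatt and Tanasa \cite{KMT} and Huggett and Moffatt \cite{HM}, and from delta-matroid perspectives by Moffatt and Smith \cite{MS}. Moffatt and Thompson \cite{MT} added weights so as to include the surface Tutte polynomial of \cite{GKRV}, and Dunshee, Ellingham and Ellis-Monaghan \cite{DEE} have recently studied minors and polynomials for a still larger class of embeddings. To our knowledge, no complete recursion within cellularly embedded graphs has been given for $L_G$, for the three-variable $R_G$, or for $K_G$. We give one for each.

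We begin by strengthening the theorem of Ellis-Monaghan and Moffatt. In Theorem~\ref{t.lv} we obtain their five relations, for all graphs in pseudo-surfaces, from operations that never create a pinch point or a non-cellular region. In particular, the cellularly embedded graphs are closed under the recursion. The point is to choose which edge to remove next, and Proposition~\ref{p.choice} shows that some choice is necessary. The same analysis computes $L_G$ in time $2^{v+f}$, up to a polynomial factor, for a graph with $v$ vertices and $f$ regions (Theorem~\ref{t.alg}). This extends the vertex-exponential algorithm of Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{BHKK} for the Tutte polynomial.

The Krushkal polynomial is harder, because it records the number of boundary components of every spanning subgraph. In Theorem~\ref{t.kr} we show that it is determined by a deletion-contraction relation valid for every edge of a ribbon graph, three relations for small configurations, and its values on edgeless graphs. All terms in these relations are ordinary ribbon graphs. Theorem~\ref{t.no} shows that, unlike $L_G$, it cannot be reduced by any relations that remove only one edge at a time.

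Several ideas used here have precedents. Lemma~\ref{l.terms} is the observation that underlies the coloured ribbon graphs of \cite{HM,KMT}; our contribution is to trade the colours for linear combinations of uncoloured graphs and to prove that the process terminates. Using moves that preserve size in order to reach a reducible configuration is familiar from skein theory for knots, and from the chord diagram arguments of \cite{BR1,BR2}. A recursion that removes two elements at once also occurs for the interlace polynomial \cite{ABS}.

\section{Background on embedded graphs}

We fix notation and collect the standard facts that we need. A full account can be found in \cite{EMMbook}.

\subsection{Embedded graphs}
Graphs may have loops and multiple edges. We write $v(G)$, $e(G)$ and $c(G)$ for the numbers of vertices, edges and components, and put $r(G)=v(G)-c(G)$ and $n(G)=e(G)-r(G)$. For $A\subseteq E(G)$ we put $A^c=E(G)\ba A$, and notation such as $c_G(A)$ refers to the spanning subgraph with edge set $A$.

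A \emph{pseudo-surface} is obtained from a closed, possibly disconnected, surface by identifying finitely many points. In a \emph{graph in a pseudo-surface}, $G\subset\Sigma$, all the resulting pinch points are vertices. The components of $\Sigma\ba G$ are the \emph{regions}. Following \cite{EMM}, $G^\dagger$ is the abstract graph whose vertices are the regions, and in which each $e\in E(G)$ joins the regions on its two sides. Erasing $e$ from the drawing gives $G\ba e\subset\Sigma$, and collapsing $e$ to a point gives $G/e\subset\Sigma/e$.

We call $G$ \emph{cellularly embedded} if $\Sigma$ is a surface and all regions are discs. In that case $G^\dagger$ is the underlying graph of the geometric dual $G^*$.

\subsection{Ribbon graphs}\label{ss.rg}
We identify a cellularly embedded graph with its ribbon graph, which may be non-orientable or disconnected. Its boundary components are called \emph{faces} and their number is $f(G)$. The Euler genus is $\gamma(G)=2c(G)-v(G)+e(G)-f(G)$. Each edge is a rectangle with two \emph{ends}, which lie on vertices, and two \emph{sides}, which lie on faces. A \emph{corner} is an arc of the boundary of a vertex between consecutive ends, or the whole boundary of an isolated vertex. Duality interchanges vertices with faces and ends with sides, and it preserves corners.

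Ribbon graph deletion is written $G-e$, and ribbon graph contraction is $G/e=(G^*-e)^*$. These operations commute on distinct edges. For $e\notin A$ we have $f_G(A)=f_{G^*}(A^c)$ and $f_G(A\cup e)=f_{G/e}(A)$. Contraction preserves faces, and alters the vertex boundaries only along $e$. If $e$ is not a loop it merges two vertices, and if $e$ is a non-orientable loop it leaves a single vertex. If $e$ is an orientable loop it \emph{splits} its vertex into two, one for each of the two \emph{arcs} of the vertex boundary between the ends of $e$.

\begin{definition}
An edge of a ribbon graph $G$ is \emph{splitting} if it is an orientable loop of $G$, and \emph{cosplitting} if it is an orientable loop of $G^*$.
\end{definition}

The description of contraction above and its dual give the following facts, in which $e$ and $h$ are distinct edges.
\begin{enumerate}[(G1)]
\item The abstract contraction of $e$ in the underlying graph of $G$ is the underlying graph of $G/e$, except that when $e$ is splitting the two new vertices of $G/e$ must be identified.
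\item The edge $e$ is cosplitting if and only if $f(G-e)=f(G)+1$, and if and only if its ends lie on distinct faces of $G-e$. We then say that $e$ \emph{joins} these faces. They arise from the two arcs into which the sides of $e$ cut a face of $G$. If $e$ is not cosplitting, then the faces of $G-e$ partition the corners just as those of $G$ do, except that the faces along the two sides of $e$ are merged if they are distinct.
\item The edge $h$ is splitting in $G$ if and only if it is splitting in $G-e$. It is cosplitting in $G$ if and only if it is cosplitting in $G/e$.
\item Let $e$ be splitting. If $h$ is splitting in $G/e$, then it is splitting in $G$. If $h$ is splitting in $G$ but not in $G/e$, then the ends of $e$ and $h$ alternate around a vertex. Whenever the ends of two splitting edges alternate, each joins the two vertices created by contracting the other.
\end{enumerate}

\section{Matroid perspectives and Las Vergnas' polynomial}

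\subsection{The Tutte polynomial of a matroid perspective}
Matroids $M$ and $M'$ on a set $E$, with rank functions $r$ and $r'$, form a \emph{matroid perspective} $P=(M\to M')$ if $r(B)-r(A)\geq r'(B)-r'(A)$ whenever $A\subseteq B\subseteq E$. Every loop of $M$ is then a loop of $M'$. The minors $P\ba e$ and $P/e$ are formed by deleting or contracting $e$ in both matroids. Las Vergnas \cite{Las80} defined
\[
T_P(x,y,z)=\sum_{A\subseteq E}(x-1)^{r'(E)-r'(A)}(y-1)^{|A|-r(A)}z^{(r(E)-r(A))-(r'(E)-r'(A))}.
\]
Its degree in $z$ is $d=r(E)-r'(E)$, and it determines the Tutte polynomials of both matroids:
\begin{equation}\label{e.spec}
T_M(x,y)=T_P(x,y,x-1),\qquad T_{M'}(x,y)=(y-1)^dT_P\bigl(x,y,1/(y-1)\bigr).
\end{equation}

\begin{theorem}[Las Vergnas {\cite[Theorem 5.3]{Las99}}]\label{t.las}
If $E=\emptyset$ then $T_P=1$. For $e\in E$,
\[
T_P=\begin{cases}
T_{P\ba e}+T_{P/e}&\text{if $e$ is neither a loop nor an isthmus of $M$,}\\
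x\,T_{P\ba e}&\text{if $e$ is an isthmus of $M'$,}\\
y\,T_{P\ba e}&\text{if $e$ is a loop of $M$,}\\
z\,T_{P\ba e}+T_{P/e}&\text{if $e$ is an isthmus of $M$ but not of $M'$.}
\end{cases}
\]
\end{theorem}

\subsection{Graphs in pseudo-surfaces}
Let $C(X)$ be the cycle matroid of a graph $X$, and let $B(X)=C(X)^*$ be its bond matroid.

\begin{theorem}[Ellis-Monaghan and Moffatt {\cite[Section 4]{EMM}}]\label{t.emm}
For a graph in a pseudo-surface $G\subset\Sigma$, the pair $\cP(G)=(B(G^\dagger)\to C(G))$ is a matroid perspective. For every edge $e$, the perspectives of $G\ba e\subset\Sigma$ and $G/e\subset\Sigma/e$ are $\cP(G)\ba e$ and $\cP(G)/e$ respectively.
\end{theorem}

The \emph{Las Vergnas polynomial} is $L_G=T_{\cP(G)}$. For cellularly embedded graphs this is Las Vergnas' original polynomial, and its degree in $z$ is $\gamma(G)$. An edge is a \emph{quasi-loop} if it is a loop of $B(G^\dagger)$, that is, a bridge of $G^\dagger$. It is a \emph{quasi-bridge} if it is an isthmus of $B(G^\dagger)$, that is, a loop of $G^\dagger$. The five relations of \cite{EMM} result from combining Theorems~\ref{t.las} and~\ref{t.emm}.

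It is convenient to record $\cP(G)$ as the pair $(C(G),C(G^\dagger))$. Then $\cP(G)\ba e$ and $\cP(G)/e$ are recorded as
\begin{equation}\label{e.pairs}
\bigl(C(G)\ba e,\ C(G^\dagger)/e\bigr)\qquad\text{and}\qquad\bigl(C(G)/e,\ C(G^\dagger)\ba e\bigr).
\end{equation}

\section{A cellular recursion for the Las Vergnas polynomial}

In this section we realise the minors of $\cP(G)$ without spoiling the embedding. We first remove the edges for which the usual operations do no harm. When none is left, the perspective is a direct sum, and we re-embed its two summands separately.

\subsection{Proper edges and embeddings with one face}

\begin{definition}
An edge of a graph in a pseudo-surface $G$ is \emph{proper} if it is a loop of neither $G$ nor $G^\dagger$. We put $\kappa(G)=r(G)+r(G^\dagger)$.
\end{definition}

Thus $\kappa(G)$ is less than the total number of vertices and regions of $G$. If $G$ is cellularly embedded, then $\kappa(G)=e(G)-\gamma(G)$.

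\begin{lemma}\label{l.proper}
Let $e$ be a proper edge of $G\subset\Sigma$. Then $e$ is neither a quasi-loop nor a quasi-bridge, and both $G\ba e\subset\Sigma$ and $G/e\subset\Sigma/e$ have a smaller value of $\kappa$ than $G$. If $G$ is cellularly embedded, so are both of these graphs.
\end{lemma}
\begin{proof}
A quasi-bridge is a loop of $G^\dagger$, and a quasi-loop is a loop of $G$ because $\cP(G)$ is a perspective. In each pair in \eqref{e.pairs} a non-loop is contracted, so $\kappa$ decreases. Suppose that $G$ is cellularly embedded. Erasing $e$ glues two distinct open discs along an arc, which gives a disc. Collapsing an arc with distinct endpoints changes neither the homeomorphism type of $\Sigma$ nor the regions.
\end{proof}

The next lemma is classical (see \cite{Ed}).

\begin{lemma}\label{l.oneface}
Every graph $X$ underlies a ribbon graph $U(X)$ with exactly one face in each component.
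\end{lemma}
\begin{proof}
Start with any ribbon graph on $X$. If a component has more than one face then, its dual being connected, some edge has its sides on distinct faces. Giving this edge a half-twist merges the two faces. Repeat for as long as possible.
\end{proof}

Fix a choice of $U(X)$ for each $X$. For graphs $X$ and $Y$ with disjoint edge sets, define the ribbon graph
\[
S(X,Y)=U(X)\sqcup U(Y)^*.
\]
Write $O_A$ for the matroid of rank zero on $A$. All edges of $U(X)^*$ and $U(Y)^*$ are loops, so $\cP(S(X,Y))$ is recorded by the pair
\begin{equation}\label{e.S}
\bigl(C(X)\oplus O_{E(Y)},\ O_{E(X)}\oplus C(Y)\bigr).
\end{equation}

\begin{lemma}\label{l.split}
Let $G$ be a graph in a pseudo-surface with no proper edge, and let $E_1$ be the set of loops of $G^\dagger$. Let $X$ be the abstract spanning subgraph of $G$ with edge set $E_1$, and $Y$ the spanning subgraph of $G^\dagger$ with edge set $E_1^c$. Then $\cP(G)=\cP(S(X,Y))$, and
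\begin{equation}\label{e.prod}
L_G(x,y,z)=z^{n(X)}\,T_X(x,1+1/z)\,T_Y(y,1+z).
\end{equation}
\end{lemma}
\begin{proof}
Every edge of $E_1^c$ is a loop of $G$, and every edge of $E_1$ is a loop of $G^\dagger$. Hence $(C(G),C(G^\dagger))$ is the pair \eqref{e.S}. So $\cP(G)$ is the direct sum of $O_{E(X)}^*\to C(X)$ and $B(Y)\to O_{E(Y)}$, and $L_G$ is the product of their polynomials. The first is
\[
\sum_{A\subseteq E(X)}(x-1)^{r(X)-r_X(A)}z^{n(X)-n_X(A)}=z^{n(X)}T_X(x,1+1/z),
\]
and the second is $T_{B(Y)}(1+z,y)=T_Y(y,1+z)$.
\end{proof}

\subsection{Deletion and contraction}

\begin{definition}\label{d.ops}
Let $G\subset\Sigma$ be a graph in a pseudo-surface. If $G$ has a proper edge, then the \emph{eligible} edges are the proper ones, and for these $G\ominus e$ is $G\ba e\subset\Sigma$ and $G\oslash e$ is $G/e\subset\Sigma/e$. Otherwise every edge is \emph{eligible} and, with $X$ and $Y$ as in Lemma~\ref{l.split},
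\[
(G\ominus e,\ G\oslash e)=\begin{cases}
\bigl(S(X\ba e,Y),\ S(X/e,Y)\bigr)&\text{if }e\in E(X),\\
\bigl(S(X,Y/e),\ S(X,Y\ba e)\bigr)&\text{if }e\in E(Y).
\end{cases}
\]
\end{definition}

Every graph with an edge has an eligible edge, so the following relations form a complete recursion.

\begin{theorem}\label{t.lv}
Let $G$ be a graph in a pseudo-surface. If $G$ is edgeless then $L_G=1$. If $e$ is an eligible edge, then $\cP(G\ominus e)=\cP(G)\ba e$ and $\cP(G\oslash e)=\cP(G)/e$, and
\[
L_G=\begin{cases}
L_{G\ominus e}+L_{G\oslash e}&\text{if $e$ is neither a quasi-loop nor a quasi-bridge,}\\
x\,L_{G\ominus e}&\text{if $e$ is a bridge,}\\
y\,L_{G\ominus e}&\text{if $e$ is a quasi-loop,}\\
z\,L_{G\ominus e}+L_{G\oslash e}&\text{if $e$ is a quasi-bridge but not a bridge.}
\end{cases}
\]
If $G$ is cellularly embedded, then so are $G\ominus e$ and $G\oslash e$. For arbitrary $G$, every graph reached after more than $\kappa(G)$ steps of the recursion is cellularly embedded.
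\end{theorem}
\begin{proof}
For a proper edge, the two identities of perspectives are Theorem~\ref{t.emm}. If there is no proper edge, they follow by applying \eqref{e.pairs} to the pair \eqref{e.S}: the result is the pair \eqref{e.S} for the graphs listed in Definition~\ref{d.ops}. The relations now follow from Theorem~\ref{t.las}.

Cellular embeddings are preserved at a proper edge by Lemma~\ref{l.proper}, and any other step produces ribbon graphs. By Lemma~\ref{l.proper} again, at most $\kappa(G)$ consecutive steps can use proper edges.
\end{proof}

In \cite[Section 3.4]{EMM} the theta graph in the torus, for which $L_G=xz^2+2z^2+3z+1$, is offered as an obstruction to such a theorem, on the ground that no cellularly embedded graph with two edges has a term $xz^2$. That argument overlooks the factor $z$ in the fourth relation. Here $G\ominus e$ is a $2$-cycle in the projective plane, $G\oslash e$ has one vertex, one face and two loops, and indeed
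\[
xz^2+2z^2+3z+1=z\,(xz+z+1)+(z+1)^2 .
\]
As this example shows, non-orientable surfaces are needed even when $G$ is orientable, since the deletion in the fourth relation lowers the Euler genus by one.

\subsection{Computing the polynomial}
The defining sum for $L_G$ has $2^{e(G)}$ terms. Stopping the recursion as soon as Lemma~\ref{l.split} applies removes the genus from the exponent.

\begin{theorem}\label{t.alg}
For a graph in a pseudo-surface $G$, the polynomial $L_G$ is a sum of at most $2^{\kappa(G)}$ products of the form \eqref{e.prod}. It can be computed from the graphs $G$ and $G^\dagger$ in time $2^{\kappa(G)}$ times a polynomial in their sizes.
\end{theorem}
\begin{proof}
Apply the first relation of Theorem~\ref{t.lv} to proper edges for as long as there are any, using \eqref{e.pairs} to update the two graphs. This gives a binary tree. By Lemma~\ref{l.proper}, a leaf at depth $j$ contributes a product \eqref{e.prod} with $r(X)+r(Y)\leq\kappa(G)-j$. In particular there are at most $2^{\kappa(G)}$ leaves.

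By \cite{BHKK}, the Tutte polynomial of a graph with $N$ vertices can be computed in time $2^N$ times a polynomial in its size. (Multiple edges cause no difficulty. If $W\subseteq V$ spans $e(W)$ edges, then for each positive integer $k$ the sum $\sum_Ak^{c(A)}s^{|A|}$ is the coefficient of $\lambda^N$ in
\[
\sum_{V'\subseteq V}(-1)^{N-|V'|}\Bigl(\sum_{W\subseteq V'}(1+s)^{e(W)}\lambda^{|W|}\Bigr)^k .
\]
All the inner sums can be found with $N2^N$ additions of polynomials, and one then interpolates in $k$.) Working one component at a time, a leaf at depth $j$ therefore costs $2^{\kappa(G)-j}$ times a polynomial. The sum of $2^{-j}$ over all leaves is $1$, and the bound follows.
\end{proof}

\subsection{The choice of edge}
The restriction to eligible edges cannot simply be dropped, however the minors are re-embedded.

\begin{proposition}\label{p.choice}
There is a cellularly embedded graph $G$ with an edge $e$ such that $T_{\cP(G)/e}$ is not the Las Vergnas polynomial of any cellularly embedded graph.
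\end{proposition}
\begin{proof}
Draw four nested triangles in the plane, colour the vertices of each with $1,2,3$, and join vertices of different colours in consecutive triangles. This gives a properly $3$-coloured plane triangulation $\Delta$ with $12$ vertices, $30$ edges and $20$ faces. Its dual is bipartite, the faces being divided according to the cyclic order of their colours. Let $p$ and $q$ be the vertices of colour $1$ in the innermost and outermost triangles. Their distance is at least three, so identifying them gives a simple $3$-colourable graph $J$.

Form $G^*$ from $\Delta^*$ by adding an edge $e$ that joins the faces $p$ and $q$. By (G1), $\cP(G)/e=(B(\Delta^*)\to C(J))$. These matroids have ranks $11$ and $10$.

Suppose that $T_{\cP(G)/e}=L_H$ for a ribbon graph $H$, which we may assume has no isolated vertices. Comparing degrees in $z$ gives $\gamma(H)=1$. By \eqref{e.spec}, $T_H=T_J$ and $T_{H^*}=T_{\Delta^*}$. The Tutte polynomial of a graph determines its rank, its number of edges, whether it is simple, and whether it is $k$-colourable. So $H$ is simple and $3$-colourable with $30$ edges, while $H^*$ is bipartite of rank $19$.

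Since $H$ is simple and $H^*$ is loopless, every face of $H$ has length at least three. There are at least $20$ faces and their lengths sum to $60$, so all are triangles. Take a proper $3$-colouring of $H$. Orient the faces in one class of the bipartition by the colour order $1,2,3$, and the others by $3,2,1$. Each edge receives opposite directions from its two faces. Thus $H$ is orientable, contradicting $\gamma(H)=1$.
\end{proof}

\section{Cellular recursions for other topological Tutte polynomials}

From here on all graphs are ribbon graphs, and $G/e$ is the ribbon graph contraction. The Krushkal and Bollob\'as--Riordan polynomials of a ribbon graph are
\begin{align*}
K_G(x,y,a,b)&=\sum_{A\subseteq E(G)}x^{c_G(A)-c(G)}\,y^{c_{G^*}(A^c)-c(G)}\,a^{\gamma_G(A)/2}\,b^{\gamma_{G^*}(A^c)/2},\\
R_G(x,y,z)&=\sum_{A\subseteq E(G)}(x-1)^{c_G(A)-c(G)}\,y^{n_G(A)}\,z^{\gamma_G(A)}.
\end{align*}
The relations are simplest for the unnormalised form
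\[
Z(G)=Z(G;u,w,t,s)=\sum_{A\subseteq E(G)}\zeta_G(A),\qquad \zeta_G(A)=u^{c_G(A)}\,w^{c_{G^*}(A^c)}\,t^{f_G(A)}\,s^{|A|}.
\]
Euler's formula and $f_G(A)=f_{G^*}(A^c)$ give
\begin{equation}\label{e.KZ}
\begin{split}
K_G(x,y,a,b)&=(xy)^{-c(G)}a^{-v(G)/2}b^{(e(G)-f(G))/2}\,Z\bigl(G;xa,\,yb,\,(ab)^{-1/2},\,(a/b)^{1/2}\bigr),\\
R_G(x,y,z)&=(x-1)^{-c(G)}(yz)^{-v(G)}\,Z\bigl(G;(x-1)yz^2,\,1,\,1/z,\,yz\bigr).
\end{split}
\end{equation}
A complete recursion for $Z$ therefore gives one for each of these polynomials.

\subsection{The relations}
Deletion fails to be compatible with $Z$ only at cosplitting edges, and contraction only at splitting edges. We compensate by moving the edge.

\begin{definition}
Let $e$ be cosplitting in $G$, joining the faces $F_1$ and $F_2$ of $G-e$. A \emph{reattachment} of $e$ is a ribbon graph $G'$ with $G'-e=G-e$ in which $e$ joins $F_1$ and $F_2$ and is not splitting.

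Dually, suppose that $e$ splits its vertex into the vertices $p$ and $q$ of $G/e$. A \emph{dual reattachment} of $e$ is a ribbon graph $G''$ with $G''/e=G/e$ in which $e$ splits its vertex into $p$ and $q$ and is not cosplitting.
\end{definition}

There is a reattachment at any corner of $F_1$ and any corner of $F_2$: attach $e$ there, making it non-orientable if it is a loop. Dually, there is a dual reattachment at any corner $\xi$ of $p$ and any corner $\eta$ of $q$. In it, the sides of $e$ lie on the faces through $\xi$ and $\eta$.

\begin{lemma}\label{l.terms}
Let $e\in E(G)$ and $A\subseteq E(G)\ba e$.
\begin{enumerate}
\item If $e$ is not cosplitting, then $\zeta_G(A)=\zeta_{G-e}(A)$. Otherwise $\zeta_G(A)=\zeta_{G'}(A)$ for every reattachment $G'$ of $e$.
\item If $e$ is not splitting, then $\zeta_G(A\cup e)=s\,\zeta_{G/e}(A)$. Otherwise $\zeta_G(A\cup e)=\zeta_{G''}(A\cup e)$ for every dual reattachment $G''$ of $e$.
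\end{enumerate}
\end{lemma}
\begin{proof}
The exponents of $w$ and $t$ in $\zeta_G(A\cup e)$ equal those in $\zeta_{G/e}(A)$, because $(G/e)^*=G^*-e$ and $f_G(A\cup e)=f_{G/e}(A)$. The exponent of $u$ is the number of components of $A$ in the abstract contraction of $e$. By (G1), this is $c_{G/e}(A)$ if $e$ is not splitting, and otherwise it depends only on $G/e$ and the two new vertices. This proves the second item, and the first is its dual.
\end{proof}

\begin{proposition}\label{p.rel}
The polynomial $Z$ satisfies the following relations.
\begin{enumerate}[\upshape(R1)]
\item For every edge $e$ we have $Z(G)=Z^-+Z^+$, where
\begin{align*}
Z^-&=\begin{cases}Z(G-e)&\text{if $e$ is not cosplitting,}\\ Z(G')-sZ(G'/e)&\text{otherwise, for any reattachment $G'$ of $e$;}\end{cases}\\
Z^+&=\begin{cases}sZ(G/e)&\text{if $e$ is not splitting,}\\ Z(G'')-Z(G''-e)&\text{otherwise, for any dual reattachment $G''$ of $e$.}\end{cases}
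\end{align*}
\item If $e$ meets a vertex of degree one, then $Z(G)=(ut+s)Z(G/e)$.
\item If $e$ is splitting and one of its arcs contains no end, then $Z(G)=(1+swt)Z(G-e)$.
\item Let $e$ be splitting but not cosplitting, and suppose that one of its arcs contains exactly one end, belonging to an edge $g$. Then
\[
Z(G)=Z(G-e)+st\,Z(G-e-g)+\begin{cases}s^2Z(G-e-g)&\text{if $g$ is a loop,}\\ sZ(G/g)-sZ((G/g)-e)&\text{otherwise.}\end{cases}
\]
\item If $G$ is edgeless, then $Z(G)=(uwt)^{v(G)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{l.terms}, $Z^-$ is the sum of $\zeta_G(A)$ over the sets omitting $e$, and $Z^+$ is the sum over the sets containing $e$. Here we use that $e$ is not splitting in $G'$ and not cosplitting in $G''$. This proves (R1), and (R5) is immediate.

In (R2), the sets containing $e$ contribute $sZ(G/e)$. Also $G-e$ is $G/e$ together with an isolated vertex, and $e$ is a loop of $G^*$. Hence $\zeta_G(A)=ut\,\zeta_{G/e}(A)$ when $e\notin A$.

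In (R3), the sides of $e$ lie on distinct faces, so the sets omitting $e$ contribute $Z(G-e)$. Also $G/e$ is $G-e$ together with an isolated vertex, and $e$ is a loop of $G$. Hence $\zeta_G(A\cup e)=swt\,\zeta_{G-e}(A)$ when $e\notin A$.

In (R4), the sets omitting $e$ contribute $Z(G-e)$. Put $G_0=G-e-g$. The ribbon graph $G/e$ consists of $G_0$ and the pendant edge $g$. So $G/e/g=G_0$, and $G^*-e$ consists of $G_0^*$ and the loop $g$. Let $A\subseteq E(G_0)$. It follows that the exponent of $w$ in both $\zeta_G(A\cup e)$ and $\zeta_G(A\cup\{e,g\})$ is the same as in $\zeta_{G_0}(A)$. In $G-g$ the edge $e$ is an orientable loop with an empty arc, so $\zeta_G(A\cup e)=st\,\zeta_{G_0}(A)$. This gives the second term.

It remains to treat the sets containing both $e$ and $g$. If $g$ is a loop, then $c_G(A\cup\{e,g\})=c_{G_0}(A)$ and $f_G(A\cup\{e,g\})=f_{G/e/g}(A)=f_{G_0}(A)$, so these sets contribute $s^2Z(G_0)$. If $g$ is not a loop, then by Lemma~\ref{l.terms} they contribute $s$ times the part of $Z(G/g)$ coming from sets that contain $e$. By (G3), $e$ is not cosplitting in $G/g$, so that part is $Z(G/g)-Z((G/g)-e)$.
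\end{proof}

\subsection{Completeness}
Since $G'$ and $G''$ have as many edges as $G$, we must show that (R1) can be applied so as to make progress. Fix $m\geq1$, and regard (R1)--(R4) as relations in the free $\mathbb Z[u,w,t,s]$-module on ribbon graphs. We write $\equiv$ for congruence modulo these relations and all ribbon graphs with fewer than $m$ edges. Our goal is to show that $G\equiv0$ whenever $e(G)=m$. This is clear if one of (R2)--(R4) applies to $G$, while (R1) becomes
\begin{equation}\label{e.top}
G\equiv\begin{cases}
0&\text{if $e$ is neither splitting nor cosplitting,}\\
G'&\text{if $e$ is cosplitting only,}\\
G''&\text{if $e$ is splitting only,}\\
G'+G''&\text{if $e$ is both.}
\end{cases}
\end{equation}

Suppose that $g$ is cosplitting and joins the faces $F_1$ and $F_2$ of $G-g$. We say that $g$ \emph{separates} another edge $h$ if one side of $h$ lies on $F_1$ and the other on $F_2$.

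\begin{lemma}\label{l.sep}
\leavevmode
\begin{enumerate}
\item If $g$ separates $h$, then there is a reattachment of $g$ in which $h$ is not cosplitting.
\item If $e$ splits its vertex into $p$ and $q$, and $h$ joins $p$ to $q$ in $G/e$, then there is a dual reattachment of $e$ in which $h$ is not splitting.
\end{enumerate}
\end{lemma}
\begin{proof}
The items are dual, so we prove the first. Choose an end of $h$. Of the two corners of $G-g$ next to it, one lies on $F_1$ and one on $F_2$. Attach $g$ at these corners as a non-orientable loop enclosing just that end, and call the result $G'$. In $G'-h$ the edge $g$ is a non-orientable loop with consecutive ends, so deleting it does not change the number of faces. As the sides of $h$ lie on distinct faces of $G-g$,
\[
f(G'-h)=f(G-g-h)=f(G-g)-1=f(G').
\]
By (G2), $h$ is not cosplitting in $G'$.
\end{proof}

Let $H$ be a ribbon graph with distinct vertices $p$ and $q$. A \emph{lift} of $H$ is a ribbon graph $G$ with an edge $e$ such that $G/e=H$, and $e$ splits its vertex into $p$ and $q$ and is not cosplitting. Any two lifts are dual reattachments of each other. So if $H$ has $m-1$ edges, then by \eqref{e.top} all its lifts lie in one congruence class, which we denote by $[H]$. In the next three lemmas $H$ has $m-1$ edges, and $p$ and $q$ are fixed.

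\begin{lemma}\label{l.neither}
If some edge $h$ of $H$ is neither splitting nor cosplitting, then $[H]\equiv0$.
\end{lemma}
\begin{proof}
By (G3), $h$ is not cosplitting in any lift. If it is splitting in some lift, then it joins $p$ to $q$ by (G4), and Lemma~\ref{l.sep}(2) gives a lift in which it is not splitting. Now apply \eqref{e.top} to $h$.
\end{proof}

\begin{lemma}\label{l.slide}
Let $g$ be an edge of $H$ that is cosplitting but not splitting, and joins the faces $F_1$ and $F_2$ of $H-g$. Suppose that $H-g$ has corners $\xi$ at $p$ and $\eta$ at $q$ that do not lie one on $F_1$ and the other on $F_2$. Then $[H]\equiv[H']$ for every reattachment $H'$ of $g$.
\end{lemma}
\begin{proof}
Let $N$ be a lift of $H-g$ formed at $\xi$ and $\eta$, away from the segments on which $g$ is attached in $H$ and in $H'$. Attaching $g$ to $N$ on these segments gives ribbon graphs $G_1$ and $G_2$ with
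\[
G_1/e=H,\qquad G_2/e=H',\qquad G_1-g=G_2-g=N.
\]
The faces of $N$ are those of $H-g$, and in each $G_i$ the edge $g$ joins $F_1$ and $F_2$.

We first check that $G_1$ and $G_2$ are lifts. In each, $e$ splits its vertex into $p$ and $q$. The edge $e$ is not cosplitting in $N$, and its sides lie on the faces through $\xi$ and $\eta$. By (G2) and our hypothesis, $F_1$ and $F_2$ are not merged in $N-e$. Therefore
\[
f(G_i-e)=f(N-e)-1\leq f(N)-1=f(G_i),
\]
and $e$ is not cosplitting in $G_i$.

Let $G^\circ$ be a reattachment of $g$ in $G_1$. It is also a reattachment of $g$ in $G_2$, so it suffices to prove that $G_i\equiv G^\circ$ for $i=1,2$. If $g$ is not splitting in $G_i$, this is \eqref{e.top}. Suppose that $g$ is splitting in $G_i$. It is not splitting in $G_i/e$, so by (G4) the edge $e$ joins the two new vertices of $G_i/g$. Lemma~\ref{l.sep}(2) gives a dual reattachment $G''$ of $g$ in which $e$ is not splitting. As $G''/g=G_i/g$, (G3) shows that $e$ is not cosplitting in $G''$ either. Hence $G''\equiv0$, and \eqref{e.top} gives $G_i\equiv G^\circ+G''\equiv G^\circ$.
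\end{proof}

\begin{lemma}\label{l.pocket}
If no edge of $H$ at $p$ is splitting, then $[H]\equiv0$.
\end{lemma}
\begin{proof}
We use induction on the degree $d$ of $p$. If $d=0$ then (R3) applies to a lift, and if $d=1$ then (R4) does. Let $d\geq2$. By Lemma~\ref{l.neither} we may assume that every edge at $p$ is cosplitting.

Suppose first that an edge $g$ at $p$ separates another edge $h$ at $p$. Then $H-g$ has corners at $p$ on both of the faces joined by $g$. So for any corner $\eta$ at $q$, one of these corners can serve as $\xi$ in Lemma~\ref{l.slide}. Thus $[H]\equiv[H']$, where $H'$ is the reattachment given by Lemma~\ref{l.sep}(1). In $H'$ the edge $h$ is not cosplitting, and by (G3) it is not splitting. So $[H']\equiv0$ by Lemma~\ref{l.neither}.

Now suppose that no edge at $p$ separates another, and let $g$ be any edge at $p$. Every other edge at $p$ has both sides on a single face of $H$, and therefore on a single face of $H-g$. Going around $p$, we see that all corners of $H-g$ at $p$ lie on one face. The ends of $g$ lie on distinct faces of $H-g$, so exactly one of them is at $p$. In particular there are no loops at $p$. Call the face of $H-g$ containing the corners at $p$ the \emph{near face} of $g$, and the other face joined by $g$ its \emph{far face}.

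All corners of $H$ at $p$ lie on one face $F$ of $H$. Let $I_g\subset F$ be the interval made up of the two sides of $g$ and the arc between them that becomes the far face. This interval contains no corner at $p$, and it is flanked by the two corners next to the end of $g$ at $p$. Hence it is a component of what remains of $F$ when the corners at $p$ are removed. As $I_g$ begins and ends with sides of $g$, different edges at $p$ give different, and so disjoint, intervals.

Choose a corner $\eta$ of $H$ at $q$. Since $d\geq2$, there is an edge $g$ at $p$ with $\eta$ outside $I_g$. In $H-g$, neither $\eta$ nor any corner at $p$ lies on the far face, so Lemma~\ref{l.slide} applies to $g$. The near face runs along another edge at $p$, which is not a loop, so it has a corner at a vertex other than $p$. Reattach $g$ at this corner and at any corner of the far face. In the resulting ribbon graph $H'$ the vertex $p$ has degree $d-1$ and no loops. By induction, $[H]\equiv[H']\equiv0$.
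\end{proof}

We can now prove that the recursion is complete.

\begin{theorem}\label{t.kr}
Every ribbon graph with $m\geq1$ edges can be reduced, by $O(m^2)$ applications of \textup{(R1)--(R4)}, to a $\mathbb Z[u,w,t,s]$-linear combination of ribbon graphs with fewer edges. Consequently $Z$ is the unique function on ribbon graphs satisfying \textup{(R1)--(R5)}. Through \eqref{e.KZ}, these relations form a complete recursion for the Krushkal and Bollob\'as--Riordan polynomials in which every term is a cellularly embedded graph.
\end{theorem}
\begin{proof}
Let $G$ have $m$ edges, of which $k$ are splitting. We show that $G\equiv0$ by induction on $k$.

Let $k=0$. By \eqref{e.top} we may assume that every edge is cosplitting. Suppose that some $g$ separates some $h$. Then $G\equiv G'$, where $G'$ is the reattachment of $g$ given by Lemma~\ref{l.sep}(1). In $G'$ the edge $h$ is neither splitting nor cosplitting, so $G'\equiv0$. Suppose instead that no edge separates another. Then all edges of $G^*$ are orientable loops, and by (G4) no two of them have alternating ends. An arc of such a loop containing as few ends as possible is therefore empty. It lies on a face of $G^*$ of length one. So $G$ has a vertex of degree one, and (R2) applies.

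Let $k\geq1$. Among all arcs of all splitting edges, choose one containing as few ends as possible. Say that it is an arc of $e$, and that it becomes the vertex $p$ of $H=G/e$. Let $q$ be the other new vertex. By minimality the arc does not contain both ends of another splitting edge, so by (G4) no edge of $H$ at $p$ is splitting. Hence $[H]\equiv0$ by Lemma~\ref{l.pocket}.

If $e$ is not cosplitting, then $G$ is a lift of $H$ and we are done. Otherwise $G\equiv G'+G''$ by \eqref{e.top}. Here $G''$ is a lift of $H$, so $G''\equiv0$. By (G3), $G'$ has $k-1$ splitting edges, so $G'\equiv0$ by induction.

This argument invokes Lemma~\ref{l.pocket} at most $m$ times. Each invocation takes at most $2m$ inductive steps, and each step uses a bounded number of relations. This gives the bound $O(m^2)$. Finally, $Z$ satisfies (R1)--(R5) by Proposition~\ref{p.rel}, and uniqueness follows by induction on the number of edges.
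\end{proof}

\subsection{The need to remove two edges}
Each relation in Theorem~\ref{t.lv} removes a single edge, whereas (R4) has a term with two edges removed. This difference is unavoidable. Let $\Lambda=\mathbb Z[u^{\pm1},w^{\pm1},t^{\pm1},s^{\pm1}]$, and let $Q$ be the ribbon graph with one vertex and two orientable loops whose ends alternate.

\begin{theorem}\label{t.no}
Consider all identities $\sum_i\lambda_iZ(G_i)=0$, with $\lambda_i\in\Lambda$, in which the numbers of edges of the ribbon graphs $G_i$ differ by at most one. Modulo the corresponding relations, $Q$ is not a $\Lambda$-linear combination of edgeless ribbon graphs.
\end{theorem}
\begin{proof}
Evaluate at $u=w=t=s=-1$. Put $\varphi(G)=Z(G)$ if $G$ is edgeless, and $\varphi(G)=0$ otherwise. If $G$ has exactly one edge, then $Z(G)$ is a multiple of $ut+s$, $1+swt$ or $1+s$, according as that edge is a bridge, an orientable loop or a non-orientable loop. All three vanish at our point. So $\varphi$ agrees with $Z$ on ribbon graphs with at most one edge.

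An identity of the stated kind involves either only graphs with at most one edge, or only graphs with at least one edge. In both cases $\varphi$ satisfies it. If $Q$ were congruent to a combination of edgeless graphs, we would therefore have $Z(Q)=\varphi(Q)=0$. But $Z(Q)=uwt(1+2st+s^2)=-4$.
\end{proof}

The point used here corresponds to $x=y=-1$, $a^{1/2}=1$ and $b^{1/2}=-1$, where the prefactor in \eqref{e.KZ} is $\pm1$. So the same obstruction applies to $K_G$ itself.

Two questions remain. Our reduction of $Z$ passes through ribbon graphs with the same number of edges, and we do not know whether there is a finite set of local relations that determines $Z$ and always lowers the number of edges. We also have not treated the surface Tutte polynomial of \cite{GKRV,MT}. It has infinitely many variables, and it would be interesting to find a recursion for it within ribbon graphs, together with a natural family of terminal forms.

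\end{document}
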